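\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\co}{co}
\newcommand{\oo}{\overline{o}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\bigskip\centerline{\bf #1}\bigskip}
\newcommand{\ep}{\hfill$\square$\medskip}

\begin{document}

\centerline{\large\bf ERGODIC MEANS AND ENVELOPING SEMIGROUPS}
\centerline{\large\bf BEYOND TAME DYNAMICS}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small {\bf Abstract.} We study the weak$^*$ convergence of generalized ergodic means for a semicascade, or more generally an amenable semigroup of continuous maps, on a metrizable compact set. No restriction is placed on the enveloping semigroup. We prove that every ergodic sequence has a convergent subsequence if and only if the supports of ergodic measures are strictly ergodic and no two disjoint closed invariant sets are independent. In this case the set of limits of ergodic nets is a Rosenthal compactum whose extreme points are given by the minimal left ideals of the Ellis semigroup. Otherwise this set contains a copy of $\beta\mathbb N\setminus\mathbb N$.

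We also prove that the convergence of all ergodic nets, the convergence of all ergodic sequences, and the unique ergodicity of all trajectory closures are equivalent. Finally, we give a criterion for every ergodic net to contain a convergent ergodic subsequence. These results remove the metrizability and tameness hypotheses from theorems of Romanov and Kreidler.

\textit{Keywords}: ergodic mean, tame dynamical system, enveloping semigroup, independence, unique ergodicity, first Baire class.

\textit{2020 Mathematics Subject Classification.} Primary 37A30; Secondary 37B05, 47A35.}

\head{Introduction}

This paper is concerned with the weak$^*$ convergence of ergodic means for a semicascade $(\Omega,\varphi)$, where $\varphi$ is a continuous self-map of a metrizable compact set. Romanov [1] considered three questions: when a convergent subsequence can be extracted from ergodic means, when all ergodic nets converge, and when all ergodic sequences converge. His answers require the Ellis semigroup to be small. We give necessary and sufficient conditions that are valid for every semicascade. The proofs apply equally well to an amenable semigroup $S$ of continuous maps, and we work in that setting. A semicascade is the case $S=\{\varphi^n,\ n\ge0\}$.

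Let $X=C(\Omega)$, and let $V_s$ be the operator on the space $X^*$ of measures induced by $s\in S$. Denote by $G_0$ the convex hull of the operators $V_s$, and by $G$ its closure in the weak$^*$ operator topology. A net $T_\alpha\in G_0$ is \textit{ergodic} if $(I-V_s)T_\alpha\to0$ in this topology for all $s\in S$. The limits of convergent ergodic nets form the kernel $L$ of the semigroup $G$. For a sequence, convergence means that the corresponding averages of each continuous function converge at every point of $\Omega$. We call the system \textit{mean tame} if every ergodic sequence has a convergent subsequence.

Two dynamical conditions govern this property. The first is

\smallskip
\noindent(H) \ The support of every ergodic measure is strictly ergodic, that is, minimal and uniquely ergodic.
\smallskip

\noindent The second concerns disjoint closed invariant sets $F_0$ and $F_1$. We call them \textit{independent} if there are $s_k\in S$ such that, for every $\sigma\in\{0,1\}^{\mathbb N}$, some point $\omega$ satisfies $\dist(s_k\omega,F_{\sigma_k})\to0$. Our main results are as follows.

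(i) A system is mean tame if and only if it satisfies (H) and has no independent pair of closed invariant sets. The same criterion decides whether every strongly ergodic net has a convergent ergodic subsequence. For a mean tame system, each element of $L$ is the limit of an ergodic sequence. For any other system, $L$ contains a copy of $\beta\mathbb N\setminus\mathbb N$ (Theorem 2.3).

(ii) All ergodic nets converge if and only if all ergodic sequences converge, and this happens if and only if the closure of every trajectory is uniquely ergodic. It is also equivalent to mean tameness together with the uniqueness of a minimal set in every trajectory closure (Theorem 3.1).

(iii) In a mean tame system, the extreme points of $L$ are exactly the operators that send each Dirac measure $\delta_\omega$ to the invariant measure of the minimal set $J\omega$, where $J$ is a minimal left ideal of the Ellis semigroup (Theorem 3.2).

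Extraction of subsequences from \textit{arbitrary} ergodic nets turns out to be a stronger property than mean tameness; it may fail even for a uniquely ergodic subshift. Theorem 3.4 characterizes it as well. Unlike (i), that criterion is stated in terms of oscillations of the means, and we have no description of it through invariant sets alone.

Let us compare this with what was known. For semicascades with metrizable Ellis semigroup $E$, Theorems 3.1 and 3.5 of [1] give the extraction of subsequences and show that all ergodic nets converge exactly when each trajectory closure contains one minimal set. Theorem 3.6 of [1] gives a partial version for \textit{tame} systems, those with $\card E\le\mathfrak c$. (We use the numbering of the arXiv version of [1].) These results build on [2]. Kreidler [3, Theorem 5.10] extended the convergence criterion to tame actions of amenable semigroups. Romanov [4, Theorems 3.3, 3.4, 4.5] proved that tame semicascades admit extraction of subsequences and that some ergodic sequence assigns an ergodic measure to every trajectory.

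Without tameness, the convergence of all ergodic nets was known to imply the unique ergodicity of trajectory closures, and the latter was known to imply the convergence of all ergodic sequences [4, Lemma 3.2]. Statement (ii) reverses both implications. Its counterpart for norm convergence requires in addition that the measure depend continuously on the trajectory; see Downarowicz and Weiss [5] and Brice\~no and Iommi [6]. We know of no earlier criterion of the type (i), and most of the work goes into its proof.

Our notion of independence adapts those of Rosenthal [7] and of Kerr and Li [8]. In contrast with the IT-pairs of [8], one sequence of times must serve for all neighbourhoods. The alternative for $L$ is modelled on the alternative for $E$ due to K\"ohler [9] and Glasner and Megrelishvili [10], which rests on [11]. The use of continuity points of limit averages to prove unique ergodicity goes back to Oxtoby [12]; see also [3, 4].

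Section 1 collects facts about the semigroup $G$ and about limits of the first Baire class. Section 2 lists the equivalent forms of mean tameness and proves (i). Section 3 contains the remaining ergodic theorems and examples.

\head{1. Preliminaries}

Let $\Omega$ be a compact metric space and $S$ a semigroup of continuous maps $\Omega\to\Omega$ containing the identity. Functions and measures are real. We write $A(\Omega)$ for the $w^*$-compact metrizable set of Borel probability measures, and we define $V_s$ by $(x,V_s\mu)=(x\circ s,\mu)$ for $x\in X$, $\mu\in X^*$. Limits and closures of operators refer to the weak$^*$ operator topology: $T_\alpha\to T$ means that $(x,T_\alpha\mu)\to(x,T\mu)$ for all $x$ and $\mu$. Put
\[
\Gamma=\overline{\{V_s:s\in S\}},\qquad G_0=\co\{V_s:s\in S\},\qquad G=\overline{G_0}.
\]
The sets $\Gamma$ and $G$ are compact semigroups of positive operators preserving $A(\Omega)$. The map $T\mapsto TT'$ is continuous for every $T'\in G$, and the map $T\mapsto T'T$ is continuous for $T'\in G_0$. Let
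\[
L=\{Q\in G:\ V_sQ=Q\ \text{ for all }s\in S\}.
\]
\textit{Our only standing assumption is that $L\ne\emptyset$.} It holds for all semicascades. It also holds for jointly continuous actions of left amenable semitopological semigroups, which is the setting of [3]: apply a left invariant mean to the functions $s\mapsto(x,V_s\mu)$.

For $T\in G$ and $Q\in L$ we have $TQ=Q$ and $QT\in L$, and $T\mu=\mu$ for every invariant measure $\mu$. A net in $G_0$ is ergodic if and only if all its cluster points lie in $L$. Index sets of nets are assumed to have no maximal element. As in [1], a \textit{subsequence} of a net $T_\alpha$ is a sequence $T_{\alpha(k)}$ with $\alpha(1)<\alpha(2)<\cdots$.

For $x\in X$ and $T\in G$ set
\[
x_T(\omega)=(x,T\delta_\omega),\qquad\omega\in\Omega .
\]
If $T\in G_0$, then $x_T$ is continuous, $(x,T\mu)=(x_T,\mu)$, and $x_{TT'}=(x_T)_{T'}$. By dominated convergence, a \textit{sequence} $T_k\in G_0$ converges if and only if $x_{T_k}$ converges pointwise for each $x\in X$. A net $T_\alpha\in G_0$ is \textit{strongly ergodic} if $\|(x-x\circ s)_{T_\alpha}\|\to0$ for all $x\in X$ and $s\in S$. We fix a sequence $\{f_i\}$ dense in $\{x\in X:0\le x\le1\}$ and a sequence $\{t_j\}$ dense in $S$ for uniform convergence. It suffices to test strong ergodicity on the functions $f_i-f_i\circ t_j$.

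A set $F$ is invariant if $sF\subset F$ for all $s\in S$. Let $\oo(\omega)$ be the closure of the trajectory $S\omega$. The measure $T\delta_\omega$ is carried by $\oo(\omega)$ for every $T\in G$. Taking $T\in L$, we see that each nonempty closed invariant set carries an invariant probability measure, and hence an ergodic one. Here \textit{ergodic} means extreme among the invariant probability measures. In particular, (H) implies that all minimal sets are uniquely ergodic.

The Ellis semigroup $E$ is the closure of $S$ in $\Omega^\Omega$. The relation $P\delta_\omega=\delta_{p\omega}$ defines a continuous surjection $\pi:\Gamma\to E$, $\pi P=p$. We have $E\omega=\oo(\omega)$. Each left ideal of $E$ contains a minimal left ideal $J$, and $J\omega$ is a minimal set, equal to $\oo(p\omega)$ for every $p\in J$ [13].

\medskip
LEMMA 1.1. \textit{There is a strongly ergodic sequence $M_N\in G_0$. If a closed invariant set $F$ carries only one invariant probability measure $\mu$, then $x_{M_N}\to(x,\mu)$ uniformly on $F$ for each $x\in X$.}

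PROOF. Take a net $T_\alpha\in G_0$ converging to a point of $L$. The functions $(f_i-f_i\circ t_j)_{T_\alpha}$ tend weakly to zero. By Mazur's theorem in $X^{N^2}$, there is $M_N\in G_0$ with $\|(f_i-f_i\circ t_j)_{M_N}\|<1/N$ for $i,j\le N$. This sequence is strongly ergodic. For any points $\omega_N\in F$, every cluster point of $M_N\delta_{\omega_N}$ is invariant and carried by $F$, so it equals $\mu$. This gives the uniform convergence. \ep

We fix such a sequence; for a semicascade we take the Ces\`aro means. A \textit{sequence of moving averages} is a sequence $M_{N(k)}V_{s_k}$ with $s_k\in S$ and $N(k)\to\infty$. More generally, $M_{N(k)}T_k$ is strongly ergodic for any $T_k\in G_0$, because $\|x_{M_NT}\|\le\|x_{M_N}\|$. Given $x\in X$, put
\[
d_N(\omega)=\sup_{s,t\in S}\,|x_{M_N}(s\omega)-x_{M_N}(t\omega)|. \eqno(1.1)
\]
This is the oscillation of $x_{M_N}$ on $\oo(\omega)$. It is lower semicontinuous and at most $2\|x\|$. By Lemma 1.1, $d_N(\omega)\to0$ whenever $\oo(\omega)$ is uniquely ergodic.

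We shall use four classical theorems.

\smallskip
\noindent(R) (Rosenthal [7].) Let $(B_k^0,B_k^1)$ be a sequence of pairs of disjoint subsets of a set. It has a subsequence that is either \textit{Boolean independent} (every finite intersection $\bigcap_kB_k^{\sigma_k}$ is nonempty) or \textit{convergent} (no point lies in infinitely many $B_k^0$ and in infinitely many $B_k^1$).

\noindent(Ba) (Baire.) A function $q$ of the first Baire class on a compact metric space has a point of continuity on every nonempty closed subset. If $q$ is not of the first class, then there are $a<b$ and a nonempty closed set in which both $\{q<a\}$ and $\{q>b\}$ are dense.

\noindent(Ch) (Choquet [14, Sec.~14].) If $q$ is an affine function of the first Baire class on a compact convex set, then the integral of $q$ with respect to a probability measure equals the value of $q$ at its barycentre.

\noindent(BFT) (Bourgain, Fremlin and Talagrand [11].) A Rosenthal compactum, that is, a pointwise compact set of functions of the first Baire class on a Polish space, is a Fr\'echet--Urysohn space.

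\medskip
LEMMA 1.2. \textit{Suppose that a sequence $T_k\in G_0$ has no convergent subsequence. After passing to a subsequence, we can find $x\in X$ with $0\le x\le1$, numbers $a<b$, and points $\omega_\sigma$, $\sigma\in\{0,1\}^{\mathbb N}$, such that}
\[
x_{T_k}(\omega_\sigma)\le a\ \text{ if }\sigma_k=0,\qquad x_{T_k}(\omega_\sigma)\ge b\ \text{ if }\sigma_k=1. \eqno(1.2)
\]

PROOF. Apply (R) successively to the pairs $(\{x_{T_k}\le a\},\{x_{T_k}\ge b\})$, where $x$ runs over the $f_i$ and $a<b$ are rational. If the second alternative always occurred, a diagonal subsequence of $T_k$ would converge. So the first alternative occurs at some step, and compactness gives the points $\omega_\sigma$. \ep

DEFINITION 1.3. We call $Q\in G$ a \textit{Baire operator} if, for each $x\in X$, the function $x_Q$ is of the first Baire class and $(x,Q\mu)=\int x_Q\,d\mu$ for all $\mu\in X^*$.

\medskip
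LEMMA 1.4. \textit{Let $\mathcal T_1\supset\mathcal T_2\supset\cdots$ be subsets of $G_0$ such that every sequence $T_k\in\mathcal T_k$ has a convergent subsequence. Then each $Q\in\bigcap_k\overline{\mathcal T_k}$ is a Baire operator and is the limit of a sequence in $G_0$.}

PROOF. Suppose that $q(\mu)=(x,Q\mu)$ is not of the first class on $A(\Omega)$. Choose $a<b$ and a closed set $K\subset A(\Omega)$ as in (Ba). We construct $T_k\in\mathcal T_k$ so that, for every $\tau\in\{0,1\}^k$, the relatively open set
\[
O_\tau=\{\mu\in K:\ (x,T_j\mu)<a\text{ if }\tau_j=0,\ \ (x,T_j\mu)>b\text{ if }\tau_j=1,\ \ j\le k\}
\]
is nonempty. At step $k$, pick in each of the sets already constructed (in $K$ itself, if $k=1$) one measure with $q<a$ and one with $q>b$. Then take $T_k\in\mathcal T_k$ close enough to $Q$ on these finitely many measures. For any $\sigma\in\{0,1\}^{\mathbb N}$, the closures of the sets $O_{\sigma_1\dots\sigma_k}$ have a common point. Hence no subsequence of $T_k$ converges, a contradiction.

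Thus $q$ is of the first class. A measure $\mu\in A(\Omega)$ is the barycentre of its own image under $\omega\mapsto\delta_\omega$, so (Ch) shows that $Q$ is a Baire operator.

For the last claim we use an argument of Odell and Rosenthal [15]. Choose continuous functions $0\le y_{ij}\le1$ with $y_{ij}\to(f_i)_Q$ pointwise as $j\to\infty$. Then $(y_{ij},\mu)\to(f_i,Q\mu)$ for all $\mu$. For each $k$, zero therefore lies in the weak closure of the convex set
\[
\{((f_i)_T)_{i\le k}:T\in G_0\}-\co\{(y_{ij})_{i\le k}:j\ge k\}\subset X^k,
\]
and hence in its norm closure. So there is $T'_k\in G_0$ such that $(f_i)_{T'_k}$ is within $1/k$ of $\co\{y_{ij}:j\ge k\}$ for each $i\le k$. It follows that $T'_k\to Q$. \ep

LEMMA 1.5. \textit{Let $Q\in L$ be a Baire operator, let $\mu$ be ergodic, and let $Y=\supp\mu$. Then $Q\delta_\omega=\mu$ for a dense set of points $\omega\in Y$. If $x_Q$ is constant on some dense subset of $Y$, then this constant is $(x,\mu)$.}

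PROOF. Let $\mu_e$ be the restriction of $\mu$ to a Borel set $e$. The measure $Q\mu_e$ is invariant, has mass $\mu(e)$, and satisfies $0\le Q\mu_e\le Q\mu=\mu$. Since $\mu$ is extreme, $Q\mu_e=\mu(e)\mu$. Therefore $\int_ex_Q\,d\mu=\mu(e)(x,\mu)$ for all $e$, and $x_Q=(x,\mu)$ almost everywhere. Taking $x=f_i$, we get $Q\delta_\omega=\mu$ almost everywhere, which proves the first claim. The second follows by evaluating $x_Q|_Y$ at a point of continuity. \ep

The first part of the next lemma is [1, Proposition 1.11] in the case of semicascades.

\medskip
LEMMA 1.6. \textit{Let $Q\in\ex L$. Then all the measures $Q\delta_\omega$ are ergodic. Moreover, there is a minimal left ideal $J\subset E$ with $J\omega\subset\supp Q\delta_\omega$ for all $\omega$.}

PROOF. As $G$ is the closed convex hull of the compact set $\Gamma$, we can write $Q=\int_\Gamma P\,\lambda(dP)$ with a regular probability measure $\lambda$. The invariant measure $\nu=Q\delta_\omega$ is the image of $\lambda$ under the continuous map $P\mapsto(\pi P)\omega$. Fix $p\in\pi(\supp\lambda)$. Then $p\omega\in\supp Q\delta_\omega$ for every $\omega$, and any minimal left ideal $J\subset Ep$ has the required property.

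Now let $2\nu=\nu_1+\nu_2$ with invariant probability measures $\nu_i$. Write $\nu_i=h_i\nu$ with Borel functions $h_i\ge0$, $h_1+h_2=2$, and put
\[
T_i=\int_\Gamma h_i((\pi P)\omega)\,P\,\lambda(dP)\in G .
\]
Then $T_i\delta_\omega=\nu_i$ and $2Q=2Q^2=QT_1+QT_2$. Since $QT_i\in L$ and $Q$ is extreme, $QT_i=Q$. Hence $\nu=QT_i\delta_\omega=Q\nu_i=\nu_i$. \ep

\head{2. Conditions for mean tame dynamics}

We now relate the extraction of subsequences to the dynamics on $\Omega$ and to the topology of $L$. We first record the two notions from the Introduction.

\medskip
DEFINITION 2.1. The system $(\Omega,S)$ is \textit{mean tame} if every ergodic sequence has a convergent subsequence.

\medskip
DEFINITION 2.2. Disjoint nonempty closed invariant sets $F_0,F_1$ form an \textit{independent pair} if there is a sequence $s_k\in S$ with the following property: for every $\sigma\in\{0,1\}^{\mathbb N}$ there is $\omega_\sigma\in\Omega$ such that $\dist(s_k\omega_\sigma,F_{\sigma_k})\to0$.

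\medskip
The properties to be compared fall into three groups.

\smallskip
\noindent\textit{Means}: (a1) the system is mean tame; (a2) every strongly ergodic net has a convergent ergodic subsequence; (a3) every sequence of moving averages has a convergent subsequence.

\smallskip
\noindent\textit{Dynamics}: (b1) condition (H) holds and there is no independent pair; (b2) condition (H) holds and the minimal left ideals $J\subset E$ define at most $\mathfrak c$ different maps $\omega\mapsto J\omega$.

\smallskip
\noindent\textit{Kernel}: (c1) every $Q\in L$ is the limit of an ergodic sequence; (c2) the functions $x_Q$, where $x\in X$ and $Q\in L$, are Borel; (c3) $\card L\le\mathfrak c$; (c4) $L$ is a Fr\'echet--Urysohn space.

\medskip
THEOREM 2.3. \textit{These nine properties are equivalent. If they hold, then $L$ is a Rosenthal compactum consisting of Baire operators. If they fail, then $L$ contains a homeomorphic copy of $\beta\mathbb N\setminus\mathbb N$.}

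\medskip
PROOF. We first establish the cycle (a1) $\Rightarrow$ (a2) $\Rightarrow$ (a3) $\Rightarrow$ (b2) $\Rightarrow$ (b1) $\Rightarrow$ (a1), and then turn to the kernel.

\smallskip
(a1) $\Rightarrow$ (a2) $\Rightarrow$ (a3). Given a strongly ergodic net, choose increasing indices $\alpha(k)$ with $\|(f_i-f_i\circ t_j)_{T_{\alpha(k)}}\|<1/k$ for $i,j\le k$. The resulting sequence is ergodic, so (a1) applies to it. The second implication holds because moving averages are strongly ergodic.

\smallskip
(a3) $\Rightarrow$ (b2). Let $Q_0\in L$ be a cluster point of the sequence $M_N$, and put
\[
\mathcal T_k=\{M_NV_s:\ N\ge k,\ s\in S\}.
\]
For $P\in\Gamma$ and $N\ge k$ we have $M_NP\in\overline{\mathcal T_k}$, and hence $Q_0P\in\overline{\mathcal T_k}$. By Lemma 1.4, all the operators $Q_0P\in L$, including $Q_0$, are Baire operators.

Let $\mu$ be ergodic, $Y=\supp\mu$, and let $F\subset Y$ be nonempty, closed and invariant. Let $O_1,O_2,\dots$ be a base of nonempty open sets of $Y$. Starting from $p_0={\rm id}$, we construct $p_j\in E$ and $\omega_j\in O_j$ such that
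\[
p_j\omega_i\in F\qquad\text{for all } i\le j .
\]
Suppose that $p_{j-1}=\pi P$ has been found. By Lemma 1.5 there is $\omega_j\in O_j$ with $Q_0P\delta_{\omega_j}=\mu$. This measure is carried by $\oo(p_{j-1}\omega_j)$, so that set contains $Y$. Hence $qp_{j-1}\omega_j\in F$ for some $q\in E$. Since $qF\subset F$, we may take $p_j=qp_{j-1}$.

A cluster point $p=\pi P'$ of the sequence $p_j$ maps every $\omega_i$ into $F$. For $x=\dist(\cdot,F)$, the function $x_{Q_0P'}$ therefore vanishes on the dense subset $\{\omega_i\}$ of $Y$. Lemma 1.5 gives $(x,\mu)=0$, that is, $F=Y$. So $Y$ is minimal. Any ergodic measure $\mu'$ on $Y$ then has support $Y$, and Lemma 1.5 applied to $Q_0$ gives $(x,\mu')=(x,\mu)$ for all $x\in X$. This proves (H).

Next, let $J$ be a minimal left ideal and let $\pi P\in J$. The measure $Q_0P\delta_\omega$ is invariant and carried by the minimal set $J\omega$, so its support is $J\omega$. Thus the map $\omega\mapsto J\omega$ is determined by the sequence of Borel functions $(f_i)_{Q_0P}$. There are at most $\mathfrak c$ such sequences.

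\smallskip
(b2) $\Rightarrow$ (b1). Suppose that $F_0,F_1$ is an independent pair, with $s_k$ and $\omega_\sigma$ as in Definition 2.2. For a free ultrafilter $u$ on $\mathbb N$, let $p_u=\lim_us_k\in E$ and $\sigma(u)=\lim_u\sigma_k$. Then $p_u\omega_\sigma\in F_{\sigma(u)}$. Choose a minimal left ideal $J_u\subset Ep_u$; it satisfies $J_u\omega_\sigma\subset F_{\sigma(u)}$. For $u\ne v$ there is $\sigma$ with $\sigma(u)\ne\sigma(v)$. We obtain $2^{\mathfrak c}$ different maps $\omega\mapsto J_u\omega$, contrary to (b2).

\smallskip
(b1) $\Rightarrow$ (a1). Assume (b1), and suppose that an ergodic sequence $T_k$ has no convergent subsequence. Take $x,a,b$ as in Lemma 1.2 and put $\eps=(b-a)/12$. We shall replace the means $T_k$ by single maps $s_k$ that retain a correlation with independent random signs, and then show that this is impossible.

Let $K$ be the compact set of points at which no $x_{T_k}$ takes a value in $(a,b)$. On $K$, put $r_k=-1$ where $x_{T_k}\le a$ and $r_k=1$ where $x_{T_k}\ge b$. By (1.2), the continuous map $(r_k)_k:K\to\{-1,1\}^{\mathbb N}$ is onto. So there is a measure $\eta\in A(\Omega)$, carried by $K$, whose image is the symmetric Bernoulli measure. The functions $r_k$ are orthonormal in $L^2(\eta)$, and
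\[
\int r_k\,x_{T_k}\,d\eta\ \ge\ \frac{b-a}2=6\eps. \eqno(2.1)
\]
Passing to a subsequence, we may assume that $T_k\eta\to\nu$. The measure $\nu$ is invariant because the sequence is ergodic.

By (H), the functions $d_N$ in (1.1) tend to zero on the support of every ergodic measure. By the ergodic decomposition they tend to zero $\nu$-almost everywhere. Fix $N$ such that the closed set
\[
C=\{\omega:\ d_N(\omega)\le\eps\}
\]
has $\nu(C)>1-\eps$, and put $y=x_{M_N}$. Then $0\le y\le1$, and $y$ oscillates by at most $\eps$ on $\oo(\omega)$ for each $\omega\in C$.

Ergodicity gives $M_NT_k-T_k\to0$. Hence $y_{T_k}-x_{T_k}\to0$ pointwise, and so in $L^1(\eta)$. Also, the closed neighbourhoods $C_j=\{\dist(\cdot,C)\le1/j\}$ satisfy $\liminf_k(T_k\eta)(C_j)\ge\nu(C)>1-\eps$ for each $j$. Using (2.1) and passing to a further subsequence, which we renumber, we obtain
\[
\int r_k\,y_{T_k}\,d\eta-(T_k\eta)(\Omega\setminus C_k)>4\eps .
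\]
With $r_k$ and $C_k$ fixed, the left side is affine in $T_k$, and $T_k$ is a convex combination of operators $V_s$. Consequently there is $s_k\in S$ such that
\[
\int r_k\,(y\circ s_k)\,d\eta-\eta(\Omega\setminus D_k)>4\eps,\qquad\text{where } D_k=s_k^{-1}C_k. \eqno(2.2)
\]

For rational $t$, consider the disjoint closed invariant sets
\[
F_0(t)=\{\omega:\ y\le t+\eps\text{ on }\oo(\omega)\},\qquad F_1(t)=\{\omega:\ y\ge t+2\eps\text{ on }\oo(\omega)\}.
\]
They contain $C\cap\{y\le t\}$ and $C\cap\{y\ge t+3\eps\}$, respectively. Consider also the closed sets
\[
B_k^0(t)=D_k\cap\{y\circ s_k\le t\},\qquad B_k^1(t)=D_k\cap\{y\circ s_k\ge t+3\eps\}.
\]
Suppose that the pairs $(B_k^0(t),B_k^1(t))$ are Boolean independent along a subsequence $k(j)$. By compactness, for each $\sigma$ there is $\omega\in\bigcap_jB_{k(j)}^{\sigma_j}(t)$. For $i=0,1$, every cluster point of $s_{k(j)}\omega$ along $\{j:\sigma_j=i\}$ lies in $F_i(t)$. Hence $F_0(t),F_1(t)$ is an independent pair, which (b1) excludes.

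By (R) and a diagonal argument, we can therefore restrict $k$ to an infinite set along which the pairs $(B_k^0(t),B_k^1(t))$ are convergent for all rational $t$. All limits below are taken along this set. Define a Borel function $0\le h\le1$ by $h=\liminf_kh_k$, where $h_k=y\circ s_k$ on $D_k$ and $h_k=1$ elsewhere.

Let $\omega$ belong to infinitely many $D_k$. Along these $k$, the lower limit of $y(s_k\omega)$ is $h(\omega)$. The upper limit is at most $h(\omega)+3\eps$, since otherwise $\omega$ would lie in infinitely many $B_k^0(t)$ and infinitely many $B_k^1(t)$ for some rational $t$. Thus
\[
\limsup_k\,1_{D_k}|y\circ s_k-h|\le3\eps\qquad\text{everywhere on }\Omega .
\]
Since $|y\circ s_k-h|\le1$, the left side of (2.2) does not exceed
\[
\int r_kh\,d\eta+\int_{D_k}|y\circ s_k-h|\,d\eta .
\]
The first integral tends to zero by Bessel's inequality. The second has upper limit at most $3\eps$ by Fatou's lemma. This contradicts (2.2) and closes the cycle.

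\smallskip
\textit{The kernel.} Assume (a1), and put $\mathcal T_k=\bigcup_{N\ge k}M_NG_0$. Every sequence $T_k\in\mathcal T_k$ is ergodic, and each $Q\in L$ satisfies $Q=M_kQ\in\overline{\mathcal T_k}$. By Lemma 1.4, $Q$ is a Baire operator and the limit of a sequence in $G_0$. That sequence is ergodic because $Q\in L$. So (c1) holds.

Property (c1) implies that $L$ consists of Baire operators. This gives (c2). It also gives (c3), since a Baire operator $Q$ is determined by the function $(i,\omega)\mapsto(f_i)_Q(\omega)$, which is of the first class on $\mathbb N\times\Omega$. The same correspondence is a continuous injection of $L$, so $L$ is a Rosenthal compactum, and (BFT) gives (c4).

Finally, suppose that (a1) fails, and take an ergodic sequence $T_k$ satisfying (1.2). For a free ultrafilter $u$, let $Q_u=\lim_uT_k\in L$. Then $x_{Q_u}(\omega_\sigma)\le a$ if $\sigma(u)=0$, and $x_{Q_u}(\omega_\sigma)\ge b$ if $\sigma(u)=1$. So the $2^{\mathfrak c}$ functions $x_{Q_u}$ are distinct, and (c2) and (c3) fail. The continuous injection $u\mapsto Q_u$ embeds $\beta\mathbb N\setminus\mathbb N$ in $L$. This infinite compact space has no nontrivial convergent sequences, so (c4) fails too. \ep

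For a tame system, $G$ is a Rosenthal compactum [3, Proposition 3.11]. Tame systems therefore satisfy (c4), and hence all the other properties. In particular they satisfy (H), which rules out the second possibility in [4, Remark 3.5]. Invariant measures of tame systems have been studied extensively (see, for example, [8, 16--18]), and we claim no priority for this special case.

\head{3. Ergodic properties of dynamical systems}

We turn to the convergence of all ergodic means. Consider the following properties; the letters (C), (D) and (E) are those of [1].

\smallskip
\noindent(C) Every trajectory closure contains exactly one minimal set.

\noindent(U) Every trajectory closure is uniquely ergodic.

\noindent(D$_0$) All sequences of moving averages converge.

\noindent(D) All ergodic sequences converge.

\noindent(E) All ergodic nets converge.

\medskip
THEOREM 3.1. \textit{The following are equivalent:} (E); (D); (D$_0$); \textit{mean tameness together with} (C); (H) \textit{together with} (C); (U). \textit{If they hold and $\mu_\omega$ is the invariant measure of $\oo(\omega)$, then every ergodic net converges to the operator $Q$ given by}
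\[
(x,Q\mu)=\int_\Omega(x,\mu_\omega)\,\mu(d\omega). \eqno(3.1)
\]

PROOF. Clearly (E) $\Rightarrow$ (D) $\Rightarrow$ (D$_0$), and (D$_0$) implies mean tameness by Theorem 2.3. Suppose that $\oo(\omega)$ contains distinct minimal sets $m_0$ and $m_1$. Take $x\in X$ equal to $i$ on $m_i$. Then $x_{M_k}$ also equals $i$ on $m_i$. So we can choose $s_k$ with $x_{M_k}(s_k\omega)<1/3$ for even $k$ and $x_{M_k}(s_k\omega)>2/3$ for odd $k$. The sequence $M_kV_{s_k}$ diverges. Hence (D$_0$) also implies (C).

Mean tameness implies (H) by Theorem 2.3. Under (H) and (C), each ergodic measure on $\oo(\omega)$ is carried by its only minimal set, and that set is uniquely ergodic. This gives (U).

Assume (U), and let $x\in X$. By Lemma 1.1, $\overline x(\omega)=(x,\mu_\omega)$ is the pointwise limit of the functions $x_{M_N}$, so it is Borel. Since $\overline x(\omega)=(x_{M_N},\mu_\omega)$ and $\mu_\omega$ is carried by $\oo(\omega)$, we have
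\[
|x_{M_N}(s\omega)-\overline x(\omega)|\le d_N(\omega)\qquad\text{for all } s\in S .
\]
Integrating with respect to $\mu\in A(\Omega)$ yields
\[
\Bigl|(x,M_NT\mu)-\int\overline x\,d\mu\Bigr|\le\int d_N\,d\mu
\]
for $T=V_s$. By convexity and continuity, this holds for all $T\in G$. If $T=Q\in L$, then $M_NT=Q$, while the right side tends to zero by dominated convergence. So every $Q\in L$ is given by (3.1). Each ergodic net thus has exactly one cluster point in the compact set $G$, and (E) follows. \ep

The proof shows that $L$ is a single point, so the conclusion also covers the ergodic nets with values in $G$ that are used in [3].

When (C) fails, a mean tame system has several averaging limits. The next theorem describes them. It extends [1, Proposition 3.2] and the main theorem of [4].

\medskip
THEOREM 3.2. \textit{Let the system be mean tame. For each minimal left ideal $J\subset E$ there is exactly one $Q_J\in L$ such that, for every $\omega$, the measure $Q_J\delta_\omega$ is the invariant measure of the strictly ergodic set $J\omega$. The operators $Q_J$ are precisely the extreme points of $L$. In particular, there is an ergodic sequence $T_k$ such that $T_k\delta_\omega$ converges to an ergodic measure with minimal support for every $\omega\in\Omega$.}

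PROOF. Take $Q\in L$ and $P\in\Gamma$ with $\pi P\in J$. Then $QP\in L$, and $QP\delta_\omega$ is an invariant measure on $J\omega$. By (H) there is only one such measure, so we may put $Q_J=QP$. By Theorem 2.3, elements of $L$ are determined by their values on Dirac measures. This gives uniqueness. It also shows that $Q_J$ is extreme, since all the measures $Q_J\delta_\omega$ are ergodic.

Conversely, let $Q\in\ex L$, and choose $J$ by Lemma 1.6. By (H), the support of the ergodic measure $Q\delta_\omega$ is minimal, so it equals $J\omega$. Hence $Q=Q_J$. The last claim follows from (c1). \ep

COROLLARY 3.3. \textit{If $E$ has at most $\mathfrak c$ minimal left ideals, then the system is mean tame if and only if} (H) \textit{holds. For a semicascade with transitive proximality relation, all ergodic nets converge if and only if} (H) \textit{holds.}

PROOF. The first claim follows from (b2). Transitivity of proximality implies (C) by [1, Lemma 3.7], so the second follows from Theorem 3.1. \ep

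It remains to treat subsequences of nets that are ergodic only in the weak$^*$ sense. A \textit{portion} of a closed set is a nonempty relatively open subset of it, and $\osc_Oy$ denotes the oscillation of $y$ on $O$. The following criterion is an averaged analogue of the nonchaoticity condition in [1]. The exhaustion argument in its proof is familiar from the study of Rosenthal compacta; compare [19, 20].

\medskip
THEOREM 3.4. \textit{Every ergodic net has a convergent ergodic subsequence if and only if the following holds. For every ergodic net $T_\alpha$, every $x\in X$ and every $\eps>0$, each nonempty closed set $K\subset\Omega$ has a portion $O$ with}
\[
\liminf_\alpha\ \osc_O\,x_{T_\alpha}<\eps. \eqno(3.2)
\]

PROOF. Assume the condition, and let $T_\alpha$ be an ergodic net. Take an ultrafilter $u$ on the index set that contains all tails, and let $Q=\lim_uT_\alpha\in L$. Applying (3.2) to a subnet running along $u$, we see that every nonempty closed set has a portion $O$ with $\lim_u\osc_Ox_{T_\alpha}<\eps$.

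Remove such portions from $\Omega$ one after another, taking intersections at limit ordinals. Since $\Omega$ has a countable base, this partitions $\Omega$ into countably many sets $D$ with $\lim_u\osc_Dx_{T_\alpha}<\eps$. Then $\osc_Dx_Q<\eps$ as well. Comparing values at one fixed point of $D$, we find that
\[
\{\alpha:\ \sup\nolimits_D|x_{T_\alpha}-x_Q|<3\eps\}\in u .
\]
Do this for $x=f_i$ and $\eps=1/j$, and enumerate the countably many members of $u$ so obtained. Choose increasing indices $\alpha(k)$ with $\alpha(k)$ in the first $k$ of them. Then $x_{T_{\alpha(k)}}\to x_Q$ pointwise for all $x\in X$. So $T_{\alpha(k)}$ converges, and it is ergodic because $(x-x\circ s)_Q=0$.

Conversely, suppose that (3.2) fails on all portions of $K$ for some $T_\alpha$, $x$ and $\eps$. For each finite set $\beta$ of indices we define, by induction on $\card\beta$, an upper bound $\alpha(\beta)$ of $\beta$ and a nonempty finite family $\mathcal O_\beta$ of portions of $K$. The function $y_\beta=x_{T_{\alpha(\beta)}}$ will oscillate by less than $\eps/4$ on each member of $\mathcal O_\beta$. For $\beta=\emptyset$, take any index and one sufficiently small portion.

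For $\beta\ne\emptyset$, take $\alpha(\beta)$ so large that $\osc_Oy_\beta>\eps/2$ for all $\gamma\subsetneq\beta$ and all $O\in\mathcal O_\gamma$. For each such $\gamma$ and $O$ we have $\osc_O(y_\beta-y_\gamma)>\eps/4$. Hence there is a portion $O'$ with
\[
\overline{O'}\subset O,\qquad|y_\beta-y_\gamma|>\eps/8\ \text{ on }O',\qquad\osc_{O'}y_\beta<\eps/4 .
\]
Let $\mathcal O_\beta$ consist of these sets $O'$, one for each pair $(\gamma,O)$.

Ordered by inclusion of the sets $\beta$, the operators $T_{\alpha(\beta)}$ form a subnet of $T_\alpha$, and hence an ergodic net. Given $\beta_1\subsetneq\beta_2\subsetneq\cdots$, the construction provides nested portions with a common point $\omega$ at which $|y_{\beta_{k+1}}(\omega)-y_{\beta_k}(\omega)|>\eps/8$ for all $k$. So this net has no convergent subsequence. \ep

Tame systems satisfy this condition. Indeed, $G$ is then sequentially compact, whereas the last construction yields a sequence in $G_0$ without convergent subsequences. The condition in turn implies mean tameness.

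We conclude with examples showing that neither half of (b1) can be dropped and that the properties above are distinct. All of them are semicascades. The subshifts lie in $\{0,1\}^{\{0,1,2,\dots\}}$, and $\overline0$, $\overline1$ denote the constant sequences.

\medskip
EXAMPLE 3.5. Furstenberg [21] constructed a minimal homeomorphism of the two-dimensional torus that is not uniquely ergodic. It satisfies (C) and has no independent pair, but it violates (H). So it is not mean tame, and (C) alone does not imply (D).

\medskip
EXAMPLE 3.6. Let $\Omega_1$ be the smallest subshift containing all sequences that are constant on each block $[k^2,(k+1)^2)$. A point of $\Omega_1$ changes symbol at most $\sqrt n+1$ times in $n$ consecutive steps. Hence every invariant measure vanishes on $\{\omega_0\ne\omega_1\}$ and is carried by $\overline0$ and $\overline1$. Thus (H) holds. But these two fixed points form an independent pair with $s_k=\varphi^{k^2}$, so $\Omega_1$ is not mean tame.

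\medskip
EXAMPLE 3.7. Let $\Omega_2$ consist of the sequences having at most $\sqrt n$ ones in any $n$ consecutive places, for every $n\ge1$. Its only invariant probability measure is $\delta_{\overline0}$. So $\Omega_2$ is mean tame, $L$ is a single point $Q$, and all ergodic nets converge. If $b_{j+1}-b_j\ge(j+1)^2$ for $j\ge1$, then the indicator of every subset of $\{b_j\}$ belongs to $\Omega_2$. In particular, $\Omega_2$ is not tame.

Write $V=V_\varphi$. If $z\in X$, $z\ge0$ and $z(\overline0)=0$, then $\inf_n(z,V^n\mu)=0$ for each $\mu\in A(\Omega_2)$, because the Ces\`aro means of $z$ tend to zero. Apply this to $z=\sum_{i\le k}|f_i-f_i(\overline0)|$ and to the average of finitely many probability measures. It follows that $Q\in\Gamma$, so there is an ergodic net of the form $V^{n(\alpha)}$.

However, no sequence $V^{n_k}$ is ergodic. Some subsequence of $n_k$ is either constant or of the form $b_j$ as above. The indicator $\omega$ of its set of values lies in $\Omega_2$ and satisfies $\omega_{n_k}-\omega_{n_k+1}=1$ along this subsequence. Thus the word ``strongly'' cannot be omitted from (a2), even under unique ergodicity.

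\medskip
EXAMPLE 3.8. Let $\Omega_3\subset\Omega_1$ be the trajectory closure of the sequence equal to $k\bmod2$ on $[k^2,(k+1)^2)$. It is countable, hence tame, and it contains both $\overline0$ and $\overline1$. The disjoint union of $\Omega_2$ and $\Omega_3$ is mean tame, but it is not tame and has divergent ergodic sequences.

\head{References}

\noindent[1] A. V. Romanov, ``Ergodic properties of discrete dynamical systems and enveloping semigroups''. \textit{Ergodic Theory Dynam. Systems}, \textbf{36}:1 (2016), 198--214; arXiv:1309.6283.

\noindent[2] A. V. Romanov, ``Weak$^*$ convergence of operator means''. \textit{Izv. Math.}, \textbf{75}:6 (2011), 1165--1183.

\noindent[3] H. Kreidler, ``Compact operator semigroups applied to dynamical systems''. \textit{Semigroup Forum}, \textbf{97} (2018), 523--547; arXiv:1703.05014.

\noindent[4] A. V. Romanov, ``Ergodic properties of tame dynamical systems''. \textit{Math. Notes}, \textbf{106}:2 (2019), 286--295; arXiv:1806.09132.

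\noindent[5] T. Downarowicz, B. Weiss, ``When all points are generic for ergodic measures''. \textit{Bull. Polish Acad. Sci. Math.}, \textbf{68} (2020), 117--132.

\noindent[6] R. Brice\~no, G. Iommi, ``Continuous pointwise ergodicity for semigroup actions on locally compact spaces''. arXiv:2608.14175 (2026).

\noindent[7] H. P. Rosenthal, ``A characterization of Banach spaces containing $l^1$''. \textit{Proc. Nat. Acad. Sci. USA}, \textbf{71} (1974), 2411--2413.

\noindent[8] D. Kerr, H. Li, ``Independence in topological and $C^*$-dynamics''. \textit{Math. Ann.}, \textbf{338}:4 (2007), 869--926.

\noindent[9] A. K\"ohler, ``Enveloping semigroups for flows''. \textit{Proc. Roy. Irish Acad. Sect. A}, \textbf{95}:2 (1995), 179--191.

\noindent[10] E. Glasner, M. Megrelishvili, ``Hereditarily non-sensitive dynamical systems and linear representations''. \textit{Colloq. Math.}, \textbf{104}:2 (2006), 223--283.

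\noindent[11] J. Bourgain, D. H. Fremlin, M. Talagrand, ``Pointwise compact sets of Baire-measurable functions''. \textit{Amer. J. Math.}, \textbf{100} (1978), 845--886.

\noindent[12] J. C. Oxtoby, ``Ergodic sets''. \textit{Bull. Amer. Math. Soc.}, \textbf{58} (1952), 116--136.

\noindent[13] R. Ellis, \textit{Lectures on Topological Dynamics.} Benjamin, New York, 1969.

\noindent[14] R. R. Phelps, \textit{Lectures on Choquet's Theorem}, 2nd ed. Lecture Notes in Math., vol. \textbf{1757}, Springer, Berlin, 2001.

\noindent[15] E. Odell, H. P. Rosenthal, ``A double-dual characterization of separable Banach spaces containing $l^1$''. \textit{Israel J. Math.}, \textbf{20} (1975), 375--384.

\noindent[16] W. Huang, ``Tame systems and scrambled pairs under an abelian group action''. \textit{Ergodic Theory Dynam. Systems}, \textbf{26}:5 (2006), 1549--1567.

\noindent[17] A. Chernikov, P. Simon, ``Definably amenable NIP groups''. \textit{J. Amer. Math. Soc.}, \textbf{31} (2018), 609--641.

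\noindent[18] D. M. Hoffmann, K. Krupi\'nski, ``Haar decompression and amenability of Ellis flows''. arXiv:2607.24381 (2026).

\noindent[19] G. Debs, ``Effective properties in compact sets of Borel functions''. \textit{Mathematika}, \textbf{34} (1987), 64--68.

\noindent[20] R. Pol, ``Note on pointwise convergence of sequences of analytic sets''. \textit{Mathematika}, \textbf{36} (1989), 290--300.

\noindent[21] H. Furstenberg, ``Strict ergodicity and transformation of the torus''. \textit{Amer. J. Math.}, \textbf{83} (1961), 573--601.

\end{document}
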